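# Privately Solving Problems of Small Helly Number

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hsu, Roth, Roughgarden and Ullman showed how to approximately solve linear programs with private constraints, and asked which other programs can be handled. We show that neither linearity nor convexity is needed. Suppose that solutions have $d$ bits, that feasibility can be decided efficiently after a prefix of the solution is fixed, and that infeasibility is always witnessed by $h$ constraints. Then the problem can be solved efficiently with pure $\epsilon$-differential privacy. The output is at least as good as the optimum and violates only $\mathrm{poly}(d,h,\log n)/\epsilon$ of the $n$ constraints. The reduction is black-box, and it stays private even if the solver is wrong. It yields efficient private algorithms for convex and semidefinite programs at high accuracy, for mixed-integer programs with a fixed number of integer variables, and for a broad family of learning problems.

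## 1 Introduction

Many optimization problems collect their constraints from people: a client must be covered, or a patient's record must be classified correctly. Differential privacy requires the published solution to hide whether any one constraint was present, so some constraints must go unsatisfied. If running time is no concern, very few are lost. For any feasible problem with $d$-bit solutions, the exponential mechanism [MT07] violates $O(d/\epsilon)$ constraints. However, it ranges over all $2^d$ solutions, even when the non-private problem is easy.

Efficient algorithms have instead been found one problem at a time. Hsu et al. [HRRU14] treated linear programs (LPs) with multiplicative weights, and later work obtained exact solutions from the perceptron algorithm [KMMST25, ENNV25, ENNV26]. These solvers open up a particular algorithm and protect an average of constraints inside it, which depends on linear structure.

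Hsu et al. pointed to the shortage of general tools for efficient private computation, and asked about semidefinite and other convex programs. Kasiviswanathan et al. [KLNRS08] had asked whether every efficient learner can be made private. Under cryptographic assumptions the answer to the latter question is no [BZ16], so any general tool must assume something about the problem.

We show that two familiar features of linear programming suffice. The first is *self-reducibility*: the problem stays easy when part of the solution is fixed. The second is a small *Helly number*: every infeasible instance contains a small infeasible sub-instance, called a *core*.

### 1.1 Our Results and Techniques

**Theorem 1** (informal; see Theorem 7). *Suppose a solver decides whether a list of constraints has a $d$-bit solution with a given prefix, and returns a core of size at most $h$ when it does not. Then there is an $\epsilon$-differentially private algorithm, running in polynomial time with access to the solver, that violates $\tilde O(h^2d^7/\epsilon)$ constraints of any feasible instance.*

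The reduction has three further properties.

1. **It optimizes.** If the leading bits of a solution encode its objective value, the output is at least as good as the optimum.
2. **It tolerates infeasibility.** If the best solution violates $\mathrm{OPT}$ constraints, a variant violates $O(h)\cdot\mathrm{OPT}$ plus a similar additive term.
3. **It does not trust the solver.** Privacy holds whatever the solver answers, so a heuristic can be used safely.

Table 1 lists our applications. To our knowledge, no black-box reduction of this kind was known, nor any efficient algorithm for mixed-integer programs with private constraints.

| Problem | Core size | Satisfied constraints hold |
|---|---|---|
| Convex program or SDP, $N$ variables (§4.1) | $O(N^2\log(N/\alpha))$ | to within $\alpha$ |
| LP with $N$ variables, $k$ of them integer (§4.2) | $2^k(N-k+1)$ | exactly |
| Learning, given proper online learners for all prefixes (§4.3) | mistake bound $+\,1$ | exactly |

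*Table 1: Problems solvable efficiently under pure differential privacy.*

The polynomial in Theorem 1 is large. For ordinary LPs under approximate privacy, the specialized algorithm of [ENNV26] violates far fewer constraints. Our contribution is the scope of the theorem.

**Techniques.** It is natural to choose the solution one bit at a time. But a private choice of a bit may leave the instance slightly infeasible, and a feasibility solver then gives no further guidance. We could restore feasibility by deleting cores. However, one added constraint can cause $h$ deletions, each of which can change $h$ deletions at the next bit. Neighboring inputs can therefore drift exponentially far apart.

We avoid this cascade by making the deletions themselves private. We run the solver on random subsamples of a small rate $q$, and *blame* each constraint by the probability that it lands in the core when sampled. The blame vector has $n$ coordinates, yet one constraint changes the other coordinates by only $O(\sqrt{hq})$ in Euclidean norm. We can therefore afford Gaussian noise on every coordinate, and we delete a constraint when its total noisy blame reaches 1. Given these noisy values, two neighboring runs agree on the fate of every constraint they share.

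### 1.2 Related Work

Constraint privacy was introduced in [HRRU14], where most constraints are satisfied to within $\alpha$ at a cost polynomial in $1/\alpha$. Song et al. [SXZ25] extended that approach to symmetric cones. Kaplan et al. [KMMST25] gave the first efficient solver that satisfies most linear constraints exactly. Ene et al. [ENNV25, ENNV26] reduced its loss to $\tilde O(N^2/\epsilon)$ for $N$ variables, and report independent work of Chu and Zhang on symmetric cone programs with a margin. These solvers give approximate privacy.

Fixing coordinates in sequence appears in inefficient halfspace learners [BMNS19, KMST20]. The work closest to ours is that of Karni and Tsfadia [KT26]. They also restore feasibility after each choice, using the exponential-time relabeling procedure of [BNS15], and they ask when such a scheme can be made efficient. Naor et al. [NNSY23] earlier used square-root composition to privately relabel a whole dataset. Our privacy argument, which reveals the state of everyone except the protected individual, follows joint differential privacy [KPRU14].

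Sampling constraints and penalizing those that cause trouble is the theme of Clarkson's algorithm [Cla95] and the theory of LP-type problems [SW92]. Our accounting of blame is the primal-dual analysis of hitting set [BE81].

Other general tools need different inputs. Blum et al. [BDMN05] need a statistical query algorithm. Neel et al. [NRW19] need an oracle that minimizes a weighted number of violated constraints, which is NP-hard already for linear inequalities.

## 2 Differential Privacy Preliminaries

An *instance* is a list $D$ of at most $n$ constraints, where $n\ge2$ is public. Two instances are *neighbors* if one arises from the other by inserting a constraint. Write $P\approx_{\epsilon,\delta}Q$ if $P(O)\le e^\epsilon Q(O)+\delta$ and $Q(O)\le e^\epsilon P(O)+\delta$ for every event $O$.

**Definition 2** ([DMNS06]). An algorithm $\mathcal M$ is *$(\epsilon,\delta)$-private* if $\mathcal M(D)\approx_{\epsilon,\delta}\mathcal M(D')$ for all neighbors $D,D'$. It is *$\epsilon$-private* if this holds with $\delta=0$.

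We use adaptive composition of the Gaussian mechanism in the following form.

**Theorem 3** ([BS16]). *Consider two processes that, for $t=1,\dots,T$, output $z_t=f_t(z_{<t})+\mathcal N(0,\sigma^2I)$ and $z_t=f'_t(z_{<t})+\mathcal N(0,\sigma^2I)$ respectively. Suppose $\|f_t-f'_t\|_2\le\Delta$ on every history, and let $\rho=T\Delta^2/(2\sigma^2)$. Then their laws satisfy $P\approx_{\epsilon,\delta}Q$ for every $\delta\in(0,1)$, with $\epsilon=\rho+2\sqrt{\rho\ln(1/\delta)}$.*

The next lemma combines two folklore transformations.

**Lemma 4.** *Let $\mathcal M$ be $(1,\gamma2^{-d})$-private with outputs in $\{0,1\}^d$, and let $\epsilon\in(0,1]$. Keep each constraint independently with probability $r=\epsilon/2$. Then output a uniform string with probability $\gamma$, and otherwise run $\mathcal M$ on the kept constraints. This algorithm is $\epsilon$-private.*

*Proof.* Let $P,Q$ be the laws of $\mathcal M$ on neighbors. For every string $y$,
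$$(1-\gamma)P(y)+\gamma2^{-d}\le e(1-\gamma)Q(y)+2\gamma2^{-d}\le e\big[(1-\gamma)Q(y)+\gamma2^{-d}\big].$$
So mixing with a uniform string gives a $1$-private algorithm. An inserted constraint is kept with probability $r$, so after subsampling it changes each output probability by a factor in $[1-r,\,1+(e-1)r]\subseteq[e^{-\epsilon},e^\epsilon]$. ∎

## 3 Constraint Private Problems

Solvers for convex programs are only approximate. To cover them, we allow a little more slack each time a bit is fixed.

**Definition 5.** A *problem of length $d$* consists of public sets $Y_0\subseteq\dots\subseteq Y_d\subseteq\{0,1\}^d$ and, for each possible constraint $c$, sets $c^0\subseteq\dots\subseteq c^d\subseteq\{0,1\}^d$. For a list $S$ of constraints, define
$$\mathrm{Sol}_j(S)=Y_j\cap\bigcap_{c\in S}c^j,\qquad \mathrm{viol}_j(y,S)=\#\{c\in S: y\notin c^j\}.$$
The problem is *exact* if these sets do not depend on the *level* $j$, which we then omit.

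On a first reading it is enough to think of exact problems.

**Definition 6.** A *core solver of size $h\ge1$* takes a string $v$ of length $j\in\{1,\dots,d\}$ and a list $S$. It returns either YES or a sublist $K$ of $S$ with $|K|\le h$. It is *correct* if:

- whenever it returns YES, some member of $\mathrm{Sol}_j(S)$ begins with $v$;
- whenever it returns $K$, no member of $\mathrm{Sol}_{j-1}(K)$ begins with $v$.

The solver may be randomized but keeps no state between calls. We read a malformed answer as an empty sublist.

An exact problem has *Helly number* at most $h$ if every list that is infeasible under a prefix has a sublist of size at most $h$ that is infeasible under that prefix. In this case a decision procedure already gives a core solver: discard constraints one by one as long as infeasibility is preserved.

**Theorem 7** (Main). *Let $\epsilon\in(0,1]$ and $\beta\in(0,1/2)$, and put*
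$$L(d)=h^2d^6\,\big(d+\log(1/\beta)\big)\log(nd/\beta).$$
*Given a core solver of size $h$, there are algorithms that run in time $\mathrm{poly}(n,d,h,\log(1/\beta))$, counting a solver call as one step, and are $\epsilon$-private whether or not the solver is correct. If it is correct, they have the following guarantees with probability at least $1-\beta$.*

1. *If $y^*\in\mathrm{Sol}_0(D)$, the first algorithm outputs $y\in Y_d$ with $y\ge y^*$ in lexicographic order and $\mathrm{viol}_d(y,D)=O(L(d)/\epsilon)$.*
2. *If the problem is exact, $Y\ne\emptyset$ and $\mathrm{OPT}=\min_{y\in Y}\mathrm{viol}(y,D)$, the second algorithm outputs $y\in Y$ with*
$$\mathrm{viol}(y,D)\le80h\cdot\mathrm{OPT}+O\big(L(d+\lceil\log_2n\rceil)/\epsilon\big).$$

### 3.1 Solving Problems with Noisy Blame

For a string $v$ of length less than $d$, define $\mathrm{Probe}(v,S)$ as follows. If the solver says YES on $(v1,S)$, return the bit 1. Otherwise, if it says YES on $(v0,S)$, return the bit 0. Otherwise return the union of the two sublists, which has size at most $2h$.

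We identify constraints with their positions in $D$. Let $A$ be a set of *active* constraints, and let $S$ contain each of them independently with probability $r$. Define the vector $\mu(v,A,r)=(p_0,p_1,(s_i)_{i\in D})$ by
$$p_b=\Pr[\mathrm{Probe}(v,S)=b],\qquad s_i=\tfrac1r\Pr[\mathrm{Probe}(v,S)\text{ is a set containing }i].$$
Let $p_\bot=1-p_0-p_1$. A returned set lies inside $S$, so $s_i=0$ for $i\notin A$, and
$$0\le s_i\le1,\qquad \sum_is_i\le 2hp_\bot/r. \tag{1}$$

The algorithm has a parameter $J$ with $0\le J<d$. It is needed only for infeasible instances, and is zero otherwise.

---

**Algorithm 1: Descent with noisy blame**

Given $D$, $J$ and $0<\delta\le\beta\le1/2$, set
$$T=14d(d+2),\quad \Lambda=\ln\frac{8(n+2)T}{\beta},\quad \sigma^2=\frac1{128T\Lambda},\quad q=\frac1{2^{14}hT^2\Lambda\ln(2/\delta)},$$
and let $q_j=q\min\{1,2^{j-J}\}$.

Start with $v$ empty, $A=D$, and $B_i=0$ for all $i$. Repeat for $T$ rounds, or until $|v|=d$:

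1. Estimate $\mu(v,A,q_{|v|})$ by an average $\tilde\mu$ over $M$ fresh samples.
2. Let $(\hat p_0,\hat p_1,\hat s)=\tilde\mu+\mathcal N(0,\sigma^2I)$.
3. If $\hat p_1\ge1/4$, append 1 to $v$. Otherwise, if $\hat p_0\ge1/4$, append 0.
4. If no bit was appended, this is a *blame round*. Add $\hat s_i$ to each $B_i$, and remove from $A$ every $i$ with $B_i\ge1$.

Output $v$, padded with zeros if it is unfinished.

---

We take $M=\big\lceil\frac{n+2}{q\,q_0^2}\ln\frac{16T(n+2)}{\delta}\big\rceil$. Each coordinate of $\tilde\mu$ averages variables in $[0,1/q_0]$. By Hoeffding's inequality and a union bound, except with probability $\delta/8$,
$$\|\tilde\mu-\mu\|_2\le\sqrt q\quad\text{in every round.} \tag{2}$$

**Theorem 8.** *Suppose the solver is correct, and membership in the sets $Y_j$ and $c^j$ does not depend on the first $J$ bits. Let $y^*\in Y_0$ satisfy $m:=\mathrm{viol}_0(y^*,D)\le2^J$. With probability at least $1-\beta$, Algorithm 1 outputs $y\in Y_d$ with*
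$$\mathrm{viol}_d(y,D)\le10hm+5hT/q.$$
*If $m=0$, then on the same event $y\ge y^*$ lexicographically.*

*Proof.* **The noise is small.** Each noise term in $\hat p_0$ or $\hat p_1$ exceeds $1/32$ in absolute value with probability at most $2e^{-T\Lambda/16}\le2e^{-\Lambda}$.

Whether a round is a blame round does not depend on that round's noise in $\hat s$. So the noise terms added to $B_i$ can be drawn in advance as independent Gaussians. Each of their first $T$ partial sums has variance at most $T\sigma^2$, and exceeds $1/4$ in absolute value with probability at most $2e^{-4\Lambda}$.

These are at most $(n+2)T$ bad events, of total probability at most $\beta/4$. Assume that none occurs and that (2) holds. Let $b_i$ be the *true blame* of $i$, meaning the sum of $s_i$ over the blame rounds so far. Since $\sqrt q\le1/(128T)$, at all times
$$|\hat p_b-p_b|\le1/16,\qquad|B_i-b_i|\le1/2 .$$
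The value $b_i$ grows only in rounds that begin with $i\in A$, when $B_i<1$, and it grows by at most 1. Hence
$$b_i\le5/2\ \text{ always},\qquad b_i\ge1/2\ \text{ once $i$ is removed}. \tag{3}$$

**The invariant.** We show that when the algorithm arrives at a string $v$ of length $j<d$,
$$\text{some }y\in Y_j\text{ beginning with }v\text{ has }\mathrm{viol}_j(y,A)\le2(d+2)/q_j. \tag{4}$$
At the start $y^*$ is such a string, because $m\le2^J\le1/q_0$.

**Each bit takes few rounds.** Take $y$ from (4), and let $E$ be the set of constraints, active on arrival at $v$, that $y$ violates at level $j$. The string $y$ begins with $v0$ or $v1$. By correctness of the solver, every set returned by $\mathrm{Probe}(v,\cdot)$ therefore meets $E$.

In a blame round both $p_0$ and $p_1$ are below $5/16$, so
$$\sum_{i\in E}s_i\ge\frac{p_\bot}{q_j}>\frac3{8q_j}.$$
By (3), the total true blame on $E$ never exceeds $\frac52|E|$. So there are at most $\frac{20}3q_j|E|\le\frac{40}3(d+2)$ blame rounds at $v$, and a bit is appended within $14(d+2)$ rounds.

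**Appending a bit restores the invariant.** If $b$ is appended, then $p_b\ge3/16$. So with probability at least $3/16$ over $S$, some member of $\mathrm{Sol}_{j+1}(S)$ begins with $vb$.

A fixed $y\in Y_{j+1}$ lies in $\mathrm{Sol}_{j+1}(S)$ with probability $(1-q_j)^{\mathrm{viol}_{j+1}(y,A)}$. By a union bound, this probability is at least $\frac3{16}2^{-d}$ for some $y\in Y_{j+1}$ beginning with $vb$. That string satisfies
$$\mathrm{viol}_{j+1}(y,A)\le(d+2)/q_j .$$
For $j+1<d$ this gives (4), since $q_{j+1}\le2q_j$. By induction the algorithm finishes within $T$ rounds. At the last bit, the same bound shows that the output lies in $Y_d$ and violates at most $(d+2)/q$ active constraints.

**Few constraints are removed.** By (3), at most $2\sum_ib_i$ constraints are removed. By (1), the rounds with $|v|\ge J$ contribute at most $2hT/q$ to $\sum_ib_i$.

Now consider a round with $|v|=j<J$. We may overwrite the first bits of $y^*$ by $v$ without changing which constraints it violates. So every returned set meets the set $E^*$ of the $m$ constraints that $y^*$ violates at level 0. Then (1) gives
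$$\sum_is_i\le2hp_\bot/q_j\le2h\sum_{i\in E^*}s_i .$$
By (3), these rounds together contribute at most $2h\cdot\frac52m$. The output therefore violates at most
$$10hm+4hT/q+(d+2)/q\le10hm+5hT/q$$
constraints of $D$.

**The objective.** Suppose $m=0$ and $y^*$ begins with $v1$. The solver must then say YES on $(v1,S)$ for every sample $S$. So $p_1=1$, and the algorithm appends 1. Thus at the first position where the output differs from $y^*$, if there is one, the output has a 1. ∎

### 3.2 Achieving Constraint Privacy

Nothing in this subsection assumes that the solver is correct. The key fact is that one constraint has little effect on everyone else's blame.

**Lemma 9.** *Let $c\notin A$. With the coordinate $s_c$ deleted, the vectors $\mu(v,A\cup\{c\},r)$ and $\mu(v,A,r)$ are at Euclidean distance at most $\sqrt{6hr}$.*

*Proof.* Call the shortened vectors $\mu'$ and $\mu$. Define $\nu$ like $\mu'$, but with all probabilities conditioned on $c\in S$. Conditioned on $c\notin S$, the sample is distributed as a sample of $A$. Hence $\mu'=(1-r)\mu+r\nu$.

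Conditioning on $c\in S$ does not change the probability that another constraint is sampled. So in both $\mu$ and $\nu$, the blame coordinates lie in $[0,1]$ and sum to at most $2h/r$. Their squared differences are at most their absolute differences, which sum to at most $4h/r$. The coordinates $p_0,p_1$ contribute at most 2. Therefore
$$\|\mu'-\mu\|_2^2=r^2\|\nu-\mu\|_2^2\le r^2(2+4h/r)\le6hr. \qquad∎$$

**Theorem 10.** *Algorithm 1 is $(1,\delta)$-private.*

*Proof.* Let $D'$ be $D$ with a constraint $c$ inserted. Consider an idealized algorithm that replaces $\tilde\mu$ by $\mu$ whenever $\|\tilde\mu-\mu\|_2>\sqrt q$. By (2), this changes the output law on each input by at most $\delta/8$ in total variation.

The *transcript* of a run is its sequence of noisy vectors, with the coordinate of $c$ deleted. If the run stops early, extend the transcript to $T$ rounds with pure noise. In both runs, the string $v$ and the values $B_i$ for $i\ne c$ are the same functions of the transcript so far. The same therefore holds for $A\setminus\{c\}$ and for the output.

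Fix all randomness used for sampling and by the solver. In the run on $D'$, also fix the noise in the coordinate of $c$. By induction on the rounds, whether $c$ is active is now a function of the transcript too. The two transcripts are thus processes of the form in Theorem 3.

On any common history, the two active sets are equal or differ only in $c$. All sampling rates are at most $q$. By Lemma 9, the two means differ by at most
$$\Delta=\sqrt{6hq}+2\sqrt q\le5\sqrt{hq}.$$
Consequently
$$\rho=\frac{T\Delta^2}{2\sigma^2}\le1600\,hqT^2\Lambda\le\frac1{10\ln(2/\delta)},$$
and $\rho+2\sqrt{\rho\ln(2/\delta)}<1$. So the transcripts are $(1,\delta/2)$-indistinguishable. This remains true after averaging over the fixed randomness and passing to the output.

Undoing the idealization leaves an additive term of $\delta/2+(1+e)\delta/8\le\delta$. ∎

### 3.3 Pure Privacy and Infeasible Instances

*Proof of Theorem 7.* For part 1, run Algorithm 1 with $J=0$, failure probability $\beta/4$ and $\delta=(\beta/4)2^{-d}$. Apply Lemma 4 with $\gamma=\beta/4$. By Theorem 10 the result is $\epsilon$-private.

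Let $D_1$ be the subsample, of rate $r=\epsilon/2$. If $r\cdot\mathrm{viol}_d(y,D)\ge8(d+\ln(8/\beta))$, a Chernoff bound shows that $\mathrm{viol}_d(y,D_1)$ is at least half its mean, except with probability $e^{-d}\beta/8$. So except with probability $\beta/8$, every string $y$ satisfies
$$\mathrm{viol}_d(y,D)\le\frac2r\,\mathrm{viol}_d(y,D_1)+\frac8r\Big(d+\ln\frac8\beta\Big). \tag{5}$$
Since $y^*\in\mathrm{Sol}_0(D_1)$, Theorem 8 applies with $m=0$. Part 1 follows because $hT/q=O(L(d))$.

For part 2, prepend $J=\lceil\log_2n\rceil$ dummy bits to every solution. The padded problem has a core solver of size $2h$. On a prefix that contains real bits, call the original solver on those bits. Otherwise call it on both 0 and 1, and return YES if either call does, or else the union of the two sublists.

Proceed as in part 1 on the padded problem, with this value of $J$. Let $y^*$ be optimal for $D$ and let $m=\mathrm{viol}(y^*,D_1)$, so that $m\le n\le2^J$. Since $\mathbb E[e^m]\le e^{2r\mathrm{OPT}}$, we have $m\le2r\,\mathrm{OPT}+\ln(8/\beta)$ except with probability $\beta/8$. Theorem 8, with core size $2h$, and (5) now give the stated bound.

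In both parts $1/q_0\le2n/q$, so the $2TM$ solver calls and the remaining work are polynomial. ∎

## 4 Applications

In the two optimization problems below we maximize the first variable. Other objectives reduce to this by adding a variable and a public constraint.

### 4.1 Convex and Semidefinite Programs

Consider maximizing $x_1$ over $x\in[0,1]^N$, subject to a public constraint $g_0(x)\le0$ and private constraints $g_i(x)\le0$. Each function is convex and 1-Lipschitz in the $\ell_\infty$ norm. Evaluating a function and a subgradient counts as one step.

After rescaling, this covers every bounded semidefinite program, since the largest eigenvalue is convex and Lipschitz. Each individual may contribute a whole linear matrix inequality. No margin is assumed.

**Corollary 11.** *Let $\alpha\in(0,1/2)$. There is an $\epsilon$-private algorithm, running in time $\mathrm{poly}(n,N,\log\frac1{\alpha\beta})$, with the following guarantee. If the program has an optimal solution $x^*$, then with probability $1-\beta$ the output satisfies $x_1\ge x_1^*-\alpha$ and $g_0(x)\le\alpha$, and it satisfies $g_i(x)\le\alpha$ for all but $\mathrm{poly}(N,\log\frac n{\alpha\beta})/\epsilon$ private constraints.*

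*Proof.* Let $y$ list the $\ell$-bit binary expansions of the coordinates of a grid point $x(y)$, so that $d=N\ell$. Put $\eta=2^{1-\ell}$, and choose $\ell=O(\log(N/\alpha))$ with $(d+1)\eta\le\alpha$. Define
$$g^j=\{y:g(x(y))\le(j+1)\eta\},\qquad Y_j=g_0^j.$$
Rounding $x^*$ down to the grid gives a member $y^*$ of $\mathrm{Sol}_0(D)$. It remains to build a core solver.

For a prefix $v$ of length $j$, the grid points beginning with $v$ span a box $P_v$. Run the ellipsoid method on $F=\max(g_0,\max_{g\in S}g)$ over $P_v$, answering each query with a function that attains the maximum. After $h=O(N^2\log(N/\eta))$ queries, the least value $w$ seen is within $\eta/2$ of the minimum. This guarantee holds for any valid choice of subgradients [NY83].

If $w\le j\eta+\eta/2$, return YES. This is correct, because rounding the best point to the grid within $P_v$ gives $F\le(j+1)\eta$.

Otherwise return the list $K$ of private constraints used to answer queries. The same run is a valid run on $F_K=\max(g_0,\max_{g\in K}g)$. Hence $\min_{P_v}F_K\ge w-\eta/2>j\eta$, and no member of $\mathrm{Sol}_{j-1}(K)$ begins with $v$. Now apply Theorem 7(1). ∎

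### 4.2 Linear and Mixed-Integer Programs

Consider maximizing $x_1$ over $x\in[-U,U]^N$, where $U$ is a positive integer and $k$ specified variables must be integers. The public and private constraints are linear inequalities whose coefficients and right-hand sides are integers of absolute value at most $U$.

**Corollary 12.** *For each fixed $k$ there are polynomial-time $\epsilon$-private algorithms whose output, with probability $1-\beta$, meets the public and integrality constraints exactly and has the following guarantees.*

1. *If the program is feasible, the objective value is at least the optimum, and all but $\mathrm{poly}(N,\log U,\log\frac n\beta)/\epsilon$ private constraints hold exactly.*
2. *If some point meeting the public and integrality constraints violates $\mathrm{OPT}$ private constraints, the output violates at most $O(2^kN)\cdot\mathrm{OPT}+\mathrm{poly}(N,\log U,\log\frac n\beta)/\epsilon$ of them.*

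*Proof.* Let $H=N!\,U^N$. We encode the coordinates in order. Suppose $x_1,\dots,x_{i-1}$ have been fixed to multiples of $1/Q$, with $Q\le H^{i-1}$. If $x_i$ is an integer variable, its *candidates* are the integers in $[-U,U]$. Otherwise they are the numbers $a/(Qb)\in[-U,U]$ with integers $a$ and $1\le b\le H$.

Start from the interval $[-U,U]$. Bit 0 replaces the current interval $[l,u]$ by $[l,m^-]$, and bit 1 replaces it by $[m^+,u]$. Here $m^-$ is the largest candidate at most the midpoint, and $m^+$ is the smallest candidate at least the midpoint. Both can be found in polynomial time using continued fractions.

Distinct candidates differ by at least $H^{-(N+1)}$. So after $O(N^2\log(2NU))$ bits the interval is a single candidate, which becomes $x_i$, and $Q$ grows by a factor of at most $H$. This defines an exact problem of length $d=O(N^3\log(2NU))$, where $Y$ consists of the strings whose point meets the public constraints.

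A prefix $v$ describes a region $R_v$, in which the earlier coordinates are fixed, $x_i\in[l,u]$, and the public and integrality constraints hold. We claim that some member of $\mathrm{Sol}(S)$ begins with $v$ if and only if some point of $R_v$ satisfies $S$.

The forward direction is immediate. For the converse, fix the remaining integer variables in each possible way and apply Cramer's rule. This shows that the feasible values of $x_i$ in $[l,u]$ form a finite union of closed intervals whose endpoints are candidates. In particular the largest feasible value is a candidate, so it survives in $R_{v0}$ or $R_{v1}$. Induction proves the claim, and also shows that some string encodes an optimal solution.

Feasibility over $R_v$ can be decided in polynomial time for fixed $k$ [Len83]. Moreover, a finite family of convex sets with no common point in $\mathbb Z^k\times\mathbb R^{N-k}$ has a subfamily of at most $2^k(N-k+1)$ sets with no such point [Hof79, AW12]. We thus have a core solver of that size. Since $x_1$ is nondecreasing in the lexicographic order, Theorem 7 gives both parts. ∎

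### 4.3 Private Learning

Let $\mathcal C=\{f_y:y\in\{0,1\}^d\}$ be a class of efficiently computable classifiers. Each labeled example is a constraint on $y$, and this defines an exact problem.

**Corollary 13.** *If $\mathcal C$ has a correct polynomial-time core solver of polynomial size $h$, then $\mathcal C$ is properly PAC learnable in polynomial time with pure differential privacy. If the best classifier in $\mathcal C$ has error $\tau$, the learner achieves error $O(h\tau)+\alpha$ in time polynomial in $1/\alpha$.*

*Proof.* Draw $n$ examples and apply Theorem 7(2). Use the two tail bounds from Section 3.3, now for independent examples. With probability $1-\beta$, every classifier has true error at most twice its empirical error plus $O((d+\log(1/\beta))/n)$, and the best one makes at most $2n\tau+O(\log(1/\beta))$ mistakes on the sample.

The output therefore has error $O(h\tau)+O\big(L(d+\lceil\log_2n\rceil)/(\epsilon n)\big)$. The numerator is polylogarithmic in $n$, so a polynomial sample makes the second term at most $\alpha$. ∎

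Online learning is one source of core solvers. Suppose that, given $v$, we can run a deterministic polynomial-time online learner for the subclass with prefix $v$. Suppose also that its hypotheses lie in that subclass and that it makes fewer than $h$ mistakes on realizable sequences.

Repeatedly feed it an example of $S$ that it currently misclassifies, and return YES if there is none. If $h$ examples have been fed, or the learner fails to produce a valid hypothesis in time, then the examples fed so far are not realizable and form a core.

So efficient proper online learning under prefixes implies efficient private learning. Efficient online learning alone does not, under cryptographic assumptions [BCD24].

## 5 Lower Bounds

Two standard arguments mark the limits of Theorem 7.

### 5.1 The Loss Must Grow with the Length

**Proposition 14.** *For the constraints "$y=z$", which have Helly number 2, suppose an $\epsilon$-private algorithm satisfies at least one constraint of every feasible instance of size $n$ with probability at least $1/2$. Then $n\ge(d-1)\ln2/\epsilon$.*

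*Proof.* On $n$ copies of "$y=z$", the algorithm outputs $z$ with probability at least $1/2$. On the empty instance it therefore outputs $z$ with probability at least $e^{-\epsilon n}/2$. Sum over the $2^d$ values of $z$. ∎

### 5.2 Prefixes Are Necessary

A *root solver* takes only a list $S$, and returns a solution or an infeasible sublist. The following is an oracle version of the signature argument of [DNRRV09, BZ16].

**Proposition 15.** *There is a distribution over exact problems with feasible instances of size $n$, each having a root solver with cores of size 1, such that the following holds. Suppose an algorithm is $\epsilon$-private on each of these problems. Suppose it may call the root solver and test whether a string satisfies a constraint, and its queries mention at most $t$ strings in total. Then it satisfies at least one constraint with probability at most $e^\epsilon n(t+1)2^{-d}$.*

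*Proof.* Draw $w_1,\dots,w_n\in\{0,1\}^d$ independently and uniformly, and let $W$ be the set they form. Constraints are named by strings, and $y$ satisfies the constraint $c$ when both $c$ and $y$ lie in $W$. The solver returns a constraint outside $W$ as a core if its list contains one. Otherwise it returns the first string of the list, or $0^d$ if the list is empty. Let $D=(w_1,\dots,w_n)$.

Run the algorithm on $D$ without $w_i$. Until it mentions $w_i$, its answers are those it would receive if $w_i$ had never been drawn. So it outputs $w_i$ with probability at most $(t+1)2^{-d}$. By privacy, this probability grows by a factor of at most $e^\epsilon$ on input $D$. Sum over $i$. ∎

The exponential mechanism violates only $O(d/\epsilon)$ constraints of these instances, so the obstacle is computational.

## 6 Discussion

For self-reducible problems of polynomial Helly number, constraint privacy costs only a polynomial overhead in running time and in violated constraints. Linear programming is one case, and its geometry enters only through the non-private solver.

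We leave two questions open. The first is to close the gap between our loss of $\tilde O(h^2d^7/\epsilon)$ and the lower bound of $\Omega(d/\epsilon)$. The second is whether the bound on the Helly number is needed at all. We know neither an algorithm nor a lower bound for self-reducible problems whose cores can be arbitrarily large.
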